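\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\cav}{\mathrm{cav}}
\newcommand{\appr}{\mathrm{Appr}}
\newcommand{\Var}{\mathrm{Var}}

\title{Two Extreme Forecasts Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a decision maker who combines the probability forecasts of $n$ experts with nested (Blackwell-ordered) information. One expert knows everything that the others know, but the decision maker knows neither who this is nor the prior. Her regret is her excess square loss over that expert. The optimal regret was known for two experts. For many experts, it was not known whether it stays below the trivial bound of $1/4$.

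We prove that the optimal regret is $\frac14e^{-\pi/2}-\Theta(1/n)$. One explicit rule, which uses only the highest and the lowest forecast, guarantees $\frac14e^{-\pi/2}\approx0.052$ for every $n$. We also show that the optimal approximation ratio is exactly $\frac{n+1}{2n}$ for every $n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Forecasters often disagree because some of them know more than others. One analyst has read this morning's report and another has not. One physician has seen the scan, while another has seen only the referral. If we knew who was best informed, we would adopt that forecast and discard the rest. Often we have only the numbers. How much must we lose by not knowing the order?

Arieli, Babichenko and Smorodinsky~\cite{ABS} introduced a framework for such questions, called \emph{robust forecast aggregation}. A rule maps the experts' forecasts of a binary event to a single forecast. Its \emph{regret} is its excess square loss over a Bayesian who sees all the experts' information, in the worst case over information structures. Always announcing $1/2$ has regret $1/4$. Without assumptions on the information, nothing better is possible, even with two experts.

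They therefore study two basic classes of information structures: \emph{Blackwell-ordered} experts, whose information is nested, and \emph{conditionally independent} experts. With two experts, both classes allow a small regret, and in the Blackwell-ordered class the optimum is $(5\sqrt5-11)/8\approx0.0225$. With many conditionally independent experts, the optimal regret tends to $1/4$, so aggregation becomes useless in the worst case. The fourth combination, many Blackwell-ordered experts, is not among their results. To our knowledge it has remained open, with the limiting regret placed only between $0.0225$ and $1/4$.

We settle this case. The limit is $\frac14e^{-\pi/2}\approx0.052$. However many experts there are, a decision maker can remove about $79\%$ of the trivial regret, and she needs only the two extreme forecasts to do so.

Our method is related to an idea of Arieli, Babichenko, Talgam-Cohen and Zabarnyi~\cite{ABTZ}, who aggregate binary recommendations with known marginals and adversarial correlation. They observe that their adversary can induce any distribution with a prescribed mean. The worst case of a rule is therefore a concavification, and a rule with an affine payoff cannot be exploited. They also identify the optimal regret with the gap between the Bayesian's payoff and its concavification. We use a similar affine bound once for each expert, along a martingale of beliefs.

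\subsection{The Forecast Aggregation Setting}

\paragraph{A leading example.}
A \emph{decision maker (DM)} wants to estimate the probability that a shipment will be late. She collects $n$ estimates from services that all subscribe to one stream of tracking updates. Each service computes the correct probability given the updates it has received. The services lag behind the stream by different amounts, and their estimates carry no time stamps. The DM does not know the lags, the quality of the stream, or how often shipments are late.

Listed from the stalest to the freshest, the estimates form a martingale. The DM thus has to guess where a martingale ended from the unordered list of its values. Counting votes does not help her, since any number of services may share the same stale estimate. What helps is that a martingale that comes close to $0$ or $1$ is unlikely to travel far back.

\subsection{Outline of the Main Results}

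We first give a family of lower bounds for every $n$ (Proposition~\ref{pro:lower}). The adversary builds a martingale whose unordered values reveal its range and nothing else. For $n=2$ this recovers the bound of~\cite{ABS}.

We then turn to upper bounds. To every possible range of forecasts we attach an affine function that dominates the DM's regret. When a new forecast extends the range, the function is replaced, and its value at that forecast must not rise (Proposition~\ref{pro:lines}). These requirements lead to a differential equation whose solution is a logarithmic spiral. The resulting \emph{spiral rule} has regret at most $\frac14e^{-\pi/2}$ for every $n$. The same spiral tells the adversary where to place the forecasts, and the two bounds meet up to $\Theta(1/n)$ (Theorem~\ref{thm:main}). All the proofs are analytic.

The method gives several further results. If the prior $\mu$ is known, the limiting regret is $e^{-\pi/2}\mu(1-\mu)$. With $m$ states, the DM can still reduce the trivial regret by a factor of $e^{\pi/2}$. Under the approximation ratio criterion, the midpoint of the two extreme forecasts is exactly optimal for every $n$ (Theorem~\ref{thm:ratio}).

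\subsection{Related Work}

The closest work is~\cite{ABS}, from which we take the model and the description of Blackwell-ordered experts by martingales. Its upper bound for two experts rests on a numerical optimization over one-step martingales. Our lower bound extends its two-expert construction. Concavification also appears in~\cite{ABTZ}. There, a single affine function suffices, because the adversary chooses one distribution per state. Here she chooses $n$ distributions in sequence, and the work lies in finding a compatible family of affine functions.

Guo et al.~\cite{GHHKSY} compute nearly optimal rules for two conditionally independent experts. Chen, Peng and Tang~\cite{CPT} study two experts when the state space is unknown, and show that the Blackwell-ordered value is unchanged in that model. Our main theorem covers their model with any number of Blackwell-ordered experts. Neyman and Roughgarden~\cite{NR} study the approximation ratio for $n$ experts whose signals are informational substitutes, where the best guarantee is of order $1/n$. We use their criterion in Subsection~\ref{sub:ratio}.

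Our upper bounds are martingale inequalities, and their general form is classical. Proving such inequalities through a special function is Burkholder's method~\cite{Bur}; see~\cite{BN} for a formulation by iterated concave envelopes. Affine functions that pivot at the running maximum go back to Az\'ema and Yor~\cite{AY}. Dubins, Gilat and Meilijson~\cite{DGM} bound the range of a martingale in terms of its variance, and the upper bound in Theorem~\ref{thm:ratio} is in that spirit. Cox and Ob\l\'oj~\cite{CO} study the joint law of the maximum, minimum and terminal value. We use no theorem from these papers.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:lower} presents the adversary's construction. Section~\ref{sec:main} defines the spiral rule and states the main theorem. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:conc} lists what remains open. The two longer proofs are in the appendices.

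\section{Preliminaries}
\label{sec:prelim}

\subsection{Setting}

The \emph{state} is $\omega\in\{0,1\}$, and the \emph{prior} is $\mu=\Pr[\omega=1]$. Each of $n\ge2$ experts observes a signal and reports the conditional probability of $\omega=1$ given that signal. An \emph{information structure} $\theta$ is a joint distribution of the state and the signals. It is \emph{Blackwell-ordered} if the experts can be listed so that each signal is a function of the next one. All information structures below are Blackwell-ordered.

Let $X_k$ be the forecast of the $k$-th expert in this list, and put $X_0=\mu$. Then $X_0,X_1,\ldots,X_n$ is a $[0,1]$-valued martingale with respect to the experts' information. Conversely, every finitely supported martingale of this kind arises from an information structure. To see this, draw its path, let $\omega=1$ with probability $X_n$, and show the $k$-th expert the path up to time $k$.

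\subsection{Forecast Aggregation and Regret}

An \emph{aggregation rule} is a measurable function $f:[0,1]^n\to[0,1]$. It receives the forecasts indexed by the experts' names, which need not follow the Blackwell order. A \emph{Bayesian DM}, who knows $\theta$ and all the signals, forecasts $X_n$. Writing $f$ also for the output of the rule, its regret under $\theta$ is
\[
\reg(f,\theta):=\E[(f-\omega)^2]-\E[(X_n-\omega)^2]=\E[(f-X_n)^2].
\]
The equality holds because $X_n$ is the conditional mean of $\omega$ given all the signals. We set
\[
\reg_n(f):=\sup_\theta\reg(f,\theta),\qquad \reg_n:=\inf_f\reg_n(f),
\]
and think of $\theta$ as chosen by an \emph{adversary}. The loss is convex, so the DM gains nothing from randomizing.

\subsection{Concavification}

For a function $h$ on an interval $I$, let $\cav_I[h]$ be the least concave function above $h$ on $I$. A Bayesian DM with posterior $x$ has expected payoff $P^*(x)=-x(1-x)$. On $I=[u,v]$,
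\[
\cav_I[P^*](x)-P^*(x)=(x-u)(v-x).
\]
This gap is the least regret of a DM who knows only that $X_n\in\{u,v\}$ and that its mean is $x$. In particular, suppose that she cannot distinguish between an event of probability $\lambda$ on which $X_n=u$ and an event of probability $\lambda'$ on which $X_n=v$. The two events then contribute to her regret at least
\begin{equation}
\label{eq:gap}
\min_t\big\{\lambda(t-u)^2+\lambda'(t-v)^2\big\}=\frac{(v-u)^2}{1/\lambda+1/\lambda'}.
\end{equation}

\section{Lower Bounds Revisited}
\label{sec:lower}

The adversary wants the Bayesian DM to know which forecast came last, while the list of forecasts says as little about it as possible. She fixes a ladder of values on each side of the prior. Each expert in turn moves to the first unused rung on one of the two sides. The final list then shows how far each ladder was climbed, but not which ladder was climbed last.

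\begin{proposition}
\label{pro:lower}
Fix $\mu\in(0,1)$ and $0<z_1<\cdots<z_n\le1$. For every rule $f$ there is an information structure $\theta$ with prior $\mu$ such that
\begin{equation}
\label{eq:lower}
\reg(f,\theta)\ge\mu(1-\mu)\sum_{\substack{i,j\ge1\\ i+j=n}}
\frac{z_iz_j\,(z_{i+1}-z_i)(z_{j+1}-z_j)}{z_{i+1}z_{j+1}-z_iz_j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a_i=\mu z_i$ and $b_j=(1-\mu)z_j$. We define the martingale inductively, starting from $X_0=\mu$. After $k<n$ steps, the forecasts made so far are $\mu-a_1,\ldots,\mu-a_i$ and $\mu+b_1,\ldots,\mu+b_j$, for some $i,j\ge0$ with $i+j=k$. Let $X_{k+1}$ be either $\mu-a_{i+1}$ or $\mu+b_{j+1}$, with the probabilities that make its conditional mean $X_k$. This is possible since $X_k$ lies between these two values.

Assign the $n$ positions to the experts by an independent uniformly random permutation. Given the final counts $(i,j)$, the DM sees a uniformly random ordering of a fixed set of $n$ distinct numbers. This ordering is independent of whether $X_n=\mu-a_i$ or $X_n=\mu+b_j$.

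Fix $i,j\ge1$ with $i+j=n$. For $l\in\{j,j+1\}$, the martingale reaches $\mu-a_i$ or $\mu+b_l$ within $n$ steps. By optional stopping, it reaches $\mu-a_i$ first with probability $b_l/(a_i+b_l)$. It ends at $\mu-a_i$ with counts $(i,j)$ exactly when it reaches $\mu-a_i$ before $\mu+b_{j+1}$ but not before $\mu+b_j$. This event has probability
\[
\lambda=\frac{b_{j+1}}{a_i+b_{j+1}}-\frac{b_j}{a_i+b_j}
=\frac{a_i\,\Delta b}{L(L+\Delta b)},
\]
where $L=a_i+b_j$ and $\Delta b=b_{j+1}-b_j$. In the same way, it ends at $\mu+b_j$ with counts $(i,j)$ with probability $\lambda'=b_j\Delta a/(L(L+\Delta a))$, where $\Delta a=a_{i+1}-a_i$. Hence
\[
\frac1\lambda+\frac1{\lambda'}
=L^2\Big(\frac1{a_i\Delta b}+\frac1{b_j\Delta a}+\frac1{a_ib_j}\Big)
=L^2\,\frac{a_{i+1}b_{j+1}-a_ib_j}{a_ib_j\,\Delta a\,\Delta b}.
\]
By~\eqref{eq:gap}, the counts $(i,j)$ contribute at least the corresponding term on the right-hand side of~\eqref{eq:lower}. So~\eqref{eq:lower} holds on average over the permutations, and therefore for one of them.
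\end{proof}

\begin{example}
Let $\mu=1/2$. For $n=2$, the ladder $(\frac{\sqrt5-1}{2},1)$ gives $(5\sqrt5-11)/8$, which is the construction of~\cite{ABS}. For $n=3$, the ladder $(\frac12,\frac34,1)$ gives $\reg_3\ge1/32$. Three experts are thus strictly harder to aggregate than two.
\end{example}

\section{Main Result}
\label{sec:main}

We begin with a bound for any quantity that depends only on the range of the forecasts and on the last of them. Fix a \emph{default forecast} $p\in(0,1)$. For an interval $I$ and a point $x$, let $I\vee x$ be the smallest interval that contains both. Put $I_0=\{p\}$ and $I_k=I_{k-1}\vee X_k$. The DM can compute $I_n$ without knowing the order of the experts.

\begin{proposition}
\label{pro:lines}
For every closed interval $I$ with $p\in I\subseteq[0,1]$, let $g_I$ be a function on $I$ and let $\ell_I$ be an affine function on $[0,1]$, both continuous jointly in $I$ and the argument. Suppose that
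\begin{enumerate}
\item[(i)] $g_I(x)\le\ell_I(x)$ for all $x\in I$, and
\item[(ii)] $\ell_{I\vee x}(x)\le\ell_I(x)$ for all $x\in[0,1]$.
\end{enumerate}
Then, under every information structure with prior $\mu$,
\[
\E[g_{I_n}(X_n)]=\ell_{I_0}(\mu)-\E[T+J]\le\ell_{I_0}(\mu),
\]
where $T=\ell_{I_n}(X_n)-g_{I_n}(X_n)$ and $J=\sum_{k=1}^n\big(\ell_{I_{k-1}}(X_k)-\ell_{I_k}(X_k)\big)$.
\end{proposition}

\begin{proof}
The function $\ell_{I_{k-1}}$ is affine and is determined by $X_1,\ldots,X_{k-1}$. The martingale property gives $\E[\ell_{I_{k-1}}(X_k)]=\E[\ell_{I_{k-1}}(X_{k-1})]$. Summing over $k$ yields $\E[J]=\ell_{I_0}(\mu)-\E[\ell_{I_n}(X_n)]$, which is the equality. Finally, $T\ge0$ by~(i), and every term of $J$ is nonnegative by~(ii).
\end{proof}

Condition~(i) says that $\ell_I$ dominates $\cav_I[g_I]$. The adversary therefore gains nothing by moving beliefs inside the current range. Condition~(ii) says that she gains nothing by leaving it.

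\paragraph{The spiral rule.}
Let
\[
\rho:=e^{-\pi/2}\approx0.2079,\qquad z(\varphi):=\rho\,e^{\varphi}(\cos\varphi+\sin\varphi).
\]
Since $z'(\varphi)=2\rho e^\varphi\cos\varphi$, the function $z$ increases from $\rho$ to $1$ on $[0,\pi/2]$ and decreases on $[\pi/2,\pi]$. For $u\in[0,1]$, let $\varphi(u)\in[0,\pi/2]$ be the solution of $z(\varphi)=\max\{u,\rho\}$, and define
\[
s(u):=\rho\,e^{\varphi(u)}\sin\varphi(u),\qquad c(u):=\rho\,e^{\varphi(u)}\cos\varphi(u).
\]
Thus $s(u)+c(u)=\max\{u,\rho\}$. The function $s$ vanishes on $[0,\rho]$ and then increases to $s(1)=1$.

\begin{definition}
Write the smallest interval containing $p$ and all the forecasts as $[p-p\alpha,\;p+(1-p)\beta]$, with $\alpha,\beta\in[0,1]$. The \emph{spiral rule} with default $p$ is
\[
f_p:=p+(1-p)\,s(\beta)-p\,s(\alpha).
\]
\end{definition}

The highest forecast pushes the default up, the lowest pushes it down, and the two pushes are added. For example, if $p=1/2$ and the forecasts range from $0.3$ to $0.9$, then $\alpha=0.4$ and $\beta=0.8$, and the rule announces about $0.69$.

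\begin{theorem}[Main]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n$, every $p\in(0,1)$ and every information structure $\theta$,
\[
\reg(f_p,\theta)\le e^{-\pi/2}\,\E[(\omega-p)^2].
\]
\item[(b)] There are constants $\kappa,K>0$ such that for every $n\ge2$,
\[
\frac{e^{-\pi/2}}4-\frac Kn\;\le\;\reg_n\;\le\;\reg_n(f_{1/2})\;\le\;\frac{e^{-\pi/2}}4-\frac\kappa n.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
We have $\sup_n\reg_n=\lim_{n\to\infty}\reg_n=\frac14e^{-\pi/2}$. The rule $f_{1/2}$ guarantees this regret for all $n$ at once, and no smaller constant can be guaranteed for all $n$.
\end{corollary}

The spiral comes from condition~(ii). In the affine function that we use, an extreme forecast at normalized distance $s+c$ from the default contributes $s^2$ to the intercept and $c-s$ to the slope. For~(ii) to be tight under a small extension of the range, the function must pivot around the new extreme. This means $d(s^2)=(s+c)\,d(s-c)$, so $(dc,ds)$ is proportional to $(c-s,c+s)$. The curve $(c,s)$ is therefore a logarithmic spiral. It starts with $s=0$, where a forecast is ignored, and ends with $c=0$, where a forecast is certain. This is a quarter of a turn, over which the spiral grows by the factor $e^{\pi/2}$.

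Condition~(i) turns out to be tight when $\varphi(\alpha)+\varphi(\beta)=\pi/2$. The adversary makes every final range satisfy this equation by spacing the rungs of Proposition~\ref{pro:lower} at equal angles. Appendix~\ref{app:main} contains the complete proof.

\paragraph{Averaging.}
Rules that count experts do poorly here. Let $\mu=1/2$, let one expert know the state, and let the others know nothing. The average forecast has regret $\frac14(1-\frac1n)^2$, and for $n\ge3$ the median has regret $\frac14$. The spiral rule has no regret under this structure.

\section{Extensions}
\label{sec:ext}

We consider in turn a known prior, richer state spaces, and the two other standard criteria of robustness.

\subsection{Known Prior}

\begin{corollary}
If the DM knows the prior $\mu\in(0,1)$, her optimal regret is at most $e^{-\pi/2}\mu(1-\mu)$ for every $n$, and it converges to this value as $n\to\infty$.
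\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}(a) with $p=\mu$. The structures in Proposition~\ref{pro:lower} all have prior $\mu$, so that proposition applies to rules that depend on $\mu$. Lemma~\ref{lem:sum} gives the matching lower bound.
\end{proof}

Taking $\mu=1/2$ shows that, with many experts, learning the prior does not improve the DM's worst case.

\subsection{Arbitrary State Space}

The upper bounds for $f_{1/2}$ use only that the forecasts form a $[0,1]$-valued martingale. Theorem~\ref{thm:main}(b) therefore holds as stated when the experts report conditional means of a $[0,1]$-valued quantity whose possible values are unknown to the DM. This includes the Blackwell-ordered model of~\cite{CPT}.

Now suppose that there are $m$ states, that forecasts are probability vectors, and that the loss is the squared Euclidean distance from the indicator vector of the state. Announcing the uniform distribution has worst-case regret $1-1/m$.

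\begin{corollary}
With $m\ge2$ states and any number of experts, a rule that does not know the prior guarantees regret at most $e^{-\pi/2}(1-1/m)$.
\end{corollary}

\begin{proof}
Apply $f_{1/m}$ to each coordinate. By Theorem~\ref{thm:main}(a), the expected squared distance from the best expert's forecast is at most
\[
\rho\sum_{r=1}^m\E\big[(\mathbf 1_{\omega=r}-1/m)^2\big]=\rho\,(1-1/m).
\]
Projecting the output onto the simplex does not increase this distance.
\end{proof}

\subsection{Minimax Loss}

If the experts are uninformed and $\mu=1/2$, every rule has expected loss at least $1/4$. The next result shows that $f_{1/2}$ never loses more than this. It is therefore minimax-optimal as well as asymptotically regret-optimal.

\begin{proposition}
Under every information structure, $\E[(f_p-\omega)^2]\le\E[(p-\omega)^2]$.
\end{proposition}

\begin{proof}
For $I=[p-p\alpha,p+(1-p)\beta]$, let $F=(1-p)s(\beta)-ps(\alpha)$ and $g_I(x)=F^2-2F(x-p)$. The left-hand side of the claim minus its right-hand side equals $\E[g_{I_n}(X_n)]$. Let $\Psi(u)=2\int_0^ut\,ds(t)$, and set
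\[
\ell_I(x)=(1-p)^2\Psi(\beta)+p^2\Psi(\alpha)-2F(x-p).
\]
Since $s(t)\le t$, we have $\Psi\ge s^2$. Also $F^2\le(1-p)^2s(\beta)^2+p^2s(\alpha)^2$, so condition~(i) of Proposition~\ref{pro:lines} holds. If $x=p+(1-p)\beta'$ with $\beta'>\beta$, then
\[
\ell_{I\vee x}(x)-\ell_I(x)=2(1-p)^2\int_\beta^{\beta'}(t-\beta')\,ds(t)\le0.
\]
The case of $x$ below $I$ is symmetric, so~(ii) holds. As $\ell_{I_0}\equiv0$, the claim follows.
\end{proof}

\subsection{Approximation Ratio}
\label{sub:ratio}

The best-informed expert improves on the prior forecast by $\Var(X_n)$. Following~\cite{NR}, the \emph{approximation ratio} of a rule is the share of this improvement that it secures:
\[
\appr_n(f):=\inf_{\theta:\,\Var(X_n)>0}\Big(1-\frac{\reg(f,\theta)}{\Var(X_n)}\Big).
\]
As before, the rule does not know the prior. The \emph{midrange} rule announces the average of the highest and the lowest forecast.

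\begin{theorem}
\label{thm:ratio}
For every $n\ge2$, the midrange rule has approximation ratio $\frac{n+1}{2n}$, and no rule has a higher one.
\end{theorem}

The proof, in Appendix~\ref{app:ratio}, uses the same two ideas. The affine functions are now built from quadratics, and the adversary's rungs are equally spaced around a random prior.

\section{Conclusions and Future Work}
\label{sec:conc}

The two classes of~\cite{ABS} have nearly the same optimal regret for two experts, but they behave very differently for many. Under conditional independence the regret tends to the trivial value $1/4$. Under nested information it tends to $e^{-\pi/2}$ times that value. For each of the three criteria we studied, an optimal rule (asymptotically optimal, in the case of regret) needs only the two extreme forecasts.

Several questions remain. For a fixed $n\ge3$, we determine $\reg_n$ only up to $O(1/n)$. We do not know whether the best ladder in Proposition~\ref{pro:lower} is exactly optimal, and in particular whether $\reg_3=1/32$. We also do not know whether the bound for $m\ge3$ states is tight. Finally, Proposition~\ref{pro:lines} applies to other losses, but the spiral is specific to the square loss. It would be interesting to learn whether two extreme forecasts suffice for every proper scoring rule.

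\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

For $I=[p-p\alpha,\;p+(1-p)\beta]$, put
\[
S_+=(1-p)s(\beta),\quad C_+=(1-p)c(\beta),\quad S_-=p\,s(\alpha),\quad C_-=p\,c(\alpha).
\]
The spiral rule announces $p+S_+-S_-$. Writing $y=x-p$, we apply Proposition~\ref{pro:lines} to
\begin{align*}
g_I(x)&=(S_+-S_--y)^2,\\
\ell_I(x)&=\rho\,p(1-p)+S_+^2+S_-^2-y\,(S_+-C_+-S_-+C_-).
\end{align*}
Then $\reg(f_p,\theta)=\E[g_{I_n}(X_n)]$. The first two lemmas verify conditions~(i) and~(ii). The third evaluates the adversary's bound.

\begin{lemma}
\label{lem:major}
Let $\psi=\varphi(\alpha)+\varphi(\beta)\in[0,\pi]$. For every $x\in I$,
\[
\ell_I(x)-g_I(x)\ge\rho\,p(1-p)\big(1-z(\psi)\big)\ge0.
\]
\end{lemma}

\begin{proof}
Let $a=S_-+C_-=p\max\{\alpha,\rho\}$ and $b=S_++C_+=(1-p)\max\{\beta,\rho\}$. For $x\in I$ we have $-a\le y\le b$. Expanding the square gives
\begin{align*}
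\ell_I(x)-g_I(x)&=\rho\,p(1-p)+2S_+S_-+y(b-a)-y^2\\
&=\rho\,p(1-p)-(ab-2S_+S_-)+(y+a)(b-y).
\end{align*}
The last term is the concavification gap of $P^*$ on $[p-a,p+b]$, and it is nonnegative. By the addition formulas for the sine and the cosine,
\begin{align*}
ab-2S_+S_-&=(C_+C_--S_+S_-)+(S_+C_-+C_+S_-)\\
&=p(1-p)\,\rho^2e^\psi(\cos\psi+\sin\psi)=\rho\,p(1-p)\,z(\psi).
\end{align*}
The maximum of $z$ on $[0,\pi]$ is $z(\pi/2)=1$.
\end{proof}

\begin{lemma}
\label{lem:pivot}
If $x=p+(1-p)\beta'$ with $\beta<\beta'\le1$, then
\[
\ell_I(x)-\ell_{I\vee x}(x)=(1-p)^2\int_\beta^{\beta'}(\beta'-u)\tan\varphi(u)\,du\ge0.
\]
If $x=p-p\alpha'$ with $\alpha<\alpha'\le1$, the same holds with $p,\alpha,\alpha'$ in place of $1-p,\beta,\beta'$.
\end{lemma}

\begin{proof}
On $(\rho,1)$, regard $s$, $c$ and $u=s+c$ as functions of $\varphi$. Then $ds/d\varphi=s+c$ and $dc/d\varphi=c-s$. Hence $du/d\varphi=2c$, $d(s-c)/d\varphi=2s$ and $d(s^2)/d\varphi=2su$. It follows that
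\[
\frac{d(s-c)}{du}=\tan\varphi(u),\qquad\frac{d(s^2)}{du}=u\tan\varphi(u).
\]
These formulas also hold on $(0,\rho)$, where $s$ and $c$ are constant and $\varphi=0$. Both $s$ and $c$ are continuous on $[0,1]$, so the formulas can be integrated over any subinterval. With $y=(1-p)\beta'$,
\[
\ell_I(x)-\ell_{I\vee x}(x)=(1-p)^2\Big(\beta'\big[s-c\big]_\beta^{\beta'}-\big[s^2\big]_\beta^{\beta'}\Big),
\]
which is the stated integral. For $y=-p\alpha'$, the difference is $p^2\big(\alpha'[s-c]_\alpha^{\alpha'}-[s^2]_\alpha^{\alpha'}\big)$, and the same computation applies.
\end{proof}

\begin{lemma}
\label{lem:sum}
For $z_i=z\big(\frac{i\pi}{2n}\big)$, $i=1,\ldots,n$, the sum in~\eqref{eq:lower} equals $\rho+O(1/n)$.
\end{lemma}

\begin{proof}
Let $\delta=\pi/(2n)$. Fix $i,j\ge1$ with $i+j=n$, and write $t=i\delta$, so that $j\delta=\pi/2-t$. Since $\rho^2e^{\pi/2}=\rho$,
\begin{align*}
z(t)\,z(\tfrac\pi2-t)&=\rho\,(1+\sin2t),\\
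z'(t)\,z'(\tfrac\pi2-t)&=2\rho\sin2t,\\
z'(t)\,z(\tfrac\pi2-t)+z(t)\,z'(\tfrac\pi2-t)&=2\rho\,(1+\sin2t).
\end{align*}
The function $z$ is smooth. By Taylor's theorem, uniformly in $i$,
\begin{align*}
(z_{i+1}-z_i)(z_{j+1}-z_j)&=\delta^2\big(2\rho\sin2t+O(\delta)\big),\\
z_{i+1}z_{j+1}-z_iz_j&=\delta\big(2\rho(1+\sin2t)+O(\delta)\big).
\end{align*}
As $1+\sin2t\ge1$, the $(i,j)$ term of the sum is $\delta\rho\sin2t+O(\delta^2)$. The whole sum is therefore
\[
\rho\int_0^{\pi/2}\sin2t\,dt+O(\delta)=\rho+O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Lemma~\ref{lem:major} gives condition~(i). Lemma~\ref{lem:pivot} gives condition~(ii) for $x\notin I$, and for $x\in I$ that condition is trivial. At $I_0=\{p\}$ we have $S_+=S_-=0$, $C_+=\rho(1-p)$ and $C_-=\rho p$. Proposition~\ref{pro:lines} thus gives
\[
\reg(f_p,\theta)\le\ell_{I_0}(\mu)=\rho\big(p(1-p)+(\mu-p)(1-2p)\big)=\rho\,\E[(\omega-p)^2].
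\]

(b) The first inequality follows from Proposition~\ref{pro:lower} with $\mu=1/2$ and Lemma~\ref{lem:sum}. The second holds by definition. For the third, let $p=1/2$. Proposition~\ref{pro:lines} gives $\reg(f_{1/2},\theta)=\rho/4-\E[T+J]$, so it suffices to show that $T+J\ge\kappa/n$ on every path. Let $\alpha,\beta$ and $\psi$ refer to the final interval $I_n$.

If $\psi\le\pi/4$, then $T\ge\frac\rho4\big(1-z(\pi/4)\big)$ by Lemma~\ref{lem:major}. This is a positive constant.

Otherwise one of the two angles exceeds $\pi/8$, say $\varphi(\beta)$. Let $U=[z(\pi/16),z(\pi/8)]$, and let $\beta_k$ be the upper parameter of $I_k$. The intervals $[\beta_{k-1},\beta_k]$, $k=1,\ldots,n$, cover $U$. Let $h_k$ be the length of $U\cap[\beta_{k-1},\beta_k]$. On $U$ we have $\tan\varphi(u)\ge\tan(\pi/16)$. By Lemma~\ref{lem:pivot} and the Cauchy--Schwarz inequality,
\[
J\ge\frac{\tan(\pi/16)}{8}\sum_{k=1}^nh_k^2\ge\frac{\tan(\pi/16)\,|U|^2}{8n}.
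\]
Since $T$ and $J$ are both nonnegative, the two cases together give the required $\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}
\label{app:ratio}

\begin{proof}
We first bound the regret of the midrange rule. Let $Y_k=X_k-X_1$, $a_k=-\min_{1\le l\le k}Y_l$ and $b_k=\max_{1\le l\le k}Y_l$. Define the affine functions
\[
\ell_k(y)=\frac{a_k^2+b_k^2}4-\frac{b_k-a_k}2\,y,\qquad k=1,\ldots,n,
\]
so that $\ell_1\equiv0$. For $k\ge2$, let $h_k=(a_k+b_k)-(a_{k-1}+b_{k-1})$. If $Y_k>b_{k-1}$, then $Y_k=b_k$ and
\[
\ell_k(Y_k)-\ell_{k-1}(Y_k)=\frac{b_k^2-b_{k-1}^2}4-\frac{b_k(b_k-b_{k-1})}2=-\frac{h_k^2}4.
\]
The same holds by symmetry if $Y_k<-a_{k-1}$, and trivially if the range does not grow. As in Proposition~\ref{pro:lines}, the martingale property yields $\E[\ell_n(Y_n)]=-\frac14\E\sum_{k=2}^nh_k^2$.

The squared error of the midrange is $Q=\big(\frac{b_n-a_n}2-Y_n\big)^2$. Expanding both sides shows that
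\[
Q=\ell_n(Y_n)+\tfrac12Y_n^2-\tfrac12(Y_n+a_n)(b_n-Y_n)\le\ell_n(Y_n)+\tfrac12Y_n^2.
\]
Moreover, $Q\le\frac14(a_n+b_n)^2\le\frac{n-1}4\sum_{k=2}^nh_k^2$ by the Cauchy--Schwarz inequality. Therefore
\[
\E[Q]\le\tfrac12\E[Y_n^2]-\frac{\E[Q]}{n-1}.
\]
Since $\E[Y_n^2]=\Var(X_n)-\Var(X_1)\le\Var(X_n)$, we get $\E[Q]\le\frac{n-1}{2n}\Var(X_n)$. The midrange rule thus has ratio at least $\frac{n+1}{2n}$.

For the converse, fix an integer $N>4n$ and the grid of multiples of $h=1/N$. The adversary draws the prior $\mu$ uniformly from the grid points in $[(n-1)h,\,1-(n-1)h]$ and sets $X_1=\mu$. After $k<n$ forecasts, the visited points form a block of $k$ consecutive grid points, with $X_k$ at one end. She lets $X_{k+1}$ be one of the two grid points adjacent to the block, with conditional mean $X_k$. Finally, she assigns the positions to the experts uniformly at random.

The step from $X_k$ goes a distance $h$ in one direction or $kh$ in the other, so its conditional variance is $kh^2$. Every information structure in this mixture therefore has $\Var(X_n)=n(n-1)h^2/2$.

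Call a block of $n$ consecutive grid points \emph{interior} if each of its points is a possible prior. The forecasts form an interior block with probability $1-O(n/N)$. Reflection about the center of such a block is a probability-preserving bijection of the paths that produce it, and it exchanges the two ends. Given what the DM sees, $X_n$ is then equally likely to be at either end. By~\eqref{eq:gap}, every rule has average regret at least
\[
\big(1-O(n/N)\big)\frac{(n-1)^2h^2}4=\big(1-O(n/N)\big)\,\frac{n-1}{2n}\,\Var(X_n).
\]
Some structure in the mixture attains at least this average. Letting $N\to\infty$ shows that $\appr_n(f)\le\frac{n+1}{2n}$ for every rule $f$.
\end{proof}

\end{document}
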